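\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\Cox{\hfill$\Box$\medskip}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\eps{\varepsilon}
\def\Var{\mathop{\rm TV}}
\def\Osc{\mathop{\rm Osc}\nolimits}

\begin{document}
\begin{center}
{\large\bf Backtracking and Rectifiable Crossings in Fractal Percolation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}\, Consider fractal percolation in the unit square with an arbitrary sequence $\{p_k\}$ of retention probabilities. Chayes, Pemantle and Peres proved that if $\prod_k p_k=0$, then every left-to-right crossing in the limit set must sometimes move to the left. We determine how much. If $\sum_k(1-p_k)^2=\infty$, then a.s.\ every crossing moves left by an infinite total amount, and the limit set is purely unrectifiable. If this series converges, then crossings of length arbitrarily close to 1 have positive probability. In the divergent case, for $p_k$ near 1, the logarithm of the least leftward motion needed at level $n$ has order $\sum_{k\le n}(1-p_k)^2$. Finally, whenever $\prod_k p_k=0$, every arc in the limit set winds unboundedly, in both senses, about a dense set of its points.

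\section{Introduction}
How regular can a curve be if it lies in a random planar set of zero area? Chayes, Pemantle and Peres (1997), motivated by the Brownian path, studied this question for fractal percolation with level dependent parameters. In this paper we find exactly when that model contains a curve of finite length.

Fix an integer $N\ge2$ and numbers $p_k\in(0,1]$, and write $q_k=1-p_k$. Start with $A_0=[0,1]^2$. To obtain $A_k$, cut each square of $A_{k-1}$ into $N^2$ closed squares of side $N^{-k}$, and keep each of them independently with probability $p_k$. The limit set is $A_\infty=\bigcap_kA_k$. It has zero area a.s.\ precisely when $\prod_kp_k=0$, that is, when $\sum_kq_k=\infty$.

\medskip\noindent{\bf Definition.}\, A {\bf crossing} is a continuous path $\Gamma=(\gamma_1,\gamma_2):[0,1]\to[0,1]^2$ with $\gamma_1(0)=0$ and $\gamma_1(1)=1$. Its {\bf backtracking} is the total decrease of $\gamma_1$, namely $(\Var(\gamma_1)-1)/2$, where $\Var$ denotes total variation. A crossing is {\bf directed} if its backtracking is zero. A set is {\bf purely unrectifiable} if it meets every rectifiable curve in a set of zero length.
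\medskip

For constant $p_k=p$ near 1, crossings exist with positive probability by Chayes, Chayes and Durrett (1988). For every constant $p<1$, Chayes (1995, 1996) showed that there are no directed crossings and that the shortest crossing in $A_n$ is exponentially long. Buczolich, J\"arvenp\"a\"a, J\"arvenp\"a\"a, Keleti and P\"oyht\"ari (2021) showed that $A_\infty$ is then purely unrectifiable, and Ganguly, Ginsburg and Jing (2026) bounded the portion of an oriented path that can lie in $A_n$. For varying $p_k$, Chayes, Pemantle and Peres (1997) proved that $\prod_kp_k=0$ excludes directed crossings. Connectivity in the case of positive area was studied by Broman et al.\ (2012).

Our main result assumes no monotonicity or regularity of $\{p_k\}$.

\begin{thm}\label{thm:main}
{\rm(a)} If $\sum_kq_k^2=\infty$, then a.s.\ $A_\infty$ is purely unrectifiable, and both coordinates of every nonconstant path in $A_\infty$ have infinite variation. In particular, every crossing in $A_\infty$ has infinite backtracking.

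\noindent{\rm(b)} If $\sum_kq_k^2<\infty$, then for each $\eta>0$, with positive probability $A_\infty$ contains a crossing of length less than $1+\eta$, and hence of backtracking less than $\eta$.
\end{thm}

The same series governs the rate of growth. Let $V_n=\sum_{k\le n}q_k^2$. Let $B_n\le L_n$ be the infima of the backtracking and of the length over all crossings in $A_n$, with $\inf\emptyset=\infty$.

\begin{thm}\label{thm:rate}
There are $c,C,\bar q>0$, depending only on $N$, such that if $V_n\to\infty$, then a.s.\ $B_n\ge e^{cV_n}$ for all large $n$. If also $\limsup_kq_k<\bar q$, then with positive probability
$$e^{cV_n}\le B_n\le L_n\le e^{CV_n}\quad\mbox{for all large }n.$$
\end{thm}

Theorem \ref{thm:main}(b) shows that zero area is compatible with very little backtracking. Even then, no arc has any consistent direction. We say that a simple arc $\Gamma$ {\bf twists} at $s$ if a continuous branch of $\arg(\Gamma(t)-\Gamma(s))$ is unbounded both above and below as $t\downarrow s$.

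\begin{thm}\label{thm:twist}
If $\prod_kp_k=0$, then a.s.\ the following hold.

\noindent{\rm(a)} Every function on an open interval, continuous or not, whose graph lies in $A_\infty$ has difference quotients unbounded both above and below.

\noindent{\rm(b)} Every simple arc $\Gamma:[0,1]\to A_\infty$ twists at a residual set of times.
\end{thm}

Here is why the squares $q_k^2$ appear. A line meets a discarded square of side $N^{-k}$ about once in each length $N^{-k}/q_k$. Steering around these squares takes angles of order $q_k$, and so adds a proportion $q_k^2$ to the length. This reasoning fails for a curve that follows a grid line, since it can avoid the discarded squares at almost no cost by changing sides. To handle such curves we use two observations. A curve that changes sides keeps returning to the same height, so any vertical motion between its returns is additional length. Moreover, such motion is forced by pairs of discarded squares facing each other across a grid line, and these pairs again have density $q_k^2$. The two observations must be applied at well separated levels, which the following lemma provides.

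\begin{lem}\label{lem:select}
Suppose that $0\le q_k\le1/4$ for all $k$, and put
\begin{equation}\label{eq:W}
W_j=\sum_{k\ge j}\min\{q_k^2,\;q_jN^{j-k}\},\qquad\mbox{so that}\quad q_j^2\le W_j\le2q_j\,.
\end{equation}
Every finite set $T$ of levels with $q_k>0$ has a subset $T'$ such that $N^{k-j}<q_j^5$ for all $k<j$ in $T'$, and $\sum_{k\in T}q_k^2\le C\sum_{j\in T'}W_j$, where $C$ is an absolute constant.
\end{lem}

\section{Proof of Theorem \ref{thm:main}(a)}
It is convenient to define the process in the whole plane.

\medskip\noindent{\bf Definitions.} A level-$k$ square, interval or line is, respectively, a closed cell of the grid $N^{-k}\Z^2$, a closed cell of $N^{-k}\Z$, or a horizontal line with height in $N^{-k}\Z$. Declare each level-$k$ square to be a {\bf hole} with probability $q_k$, all independently. Then $A_n$ is the union of the level-$n$ squares in $[0,1]^2$ that are contained in no hole. A hole is {\bf over} an interval $I$ if its projection to the $x$-axis lies in $I$. A {\bf double hole} on a line is a pair of holes of the same level with a common side on that line. Let $F$ be the set of points that, for every $k$, lie in some level-$k$ square which is not a hole. This set is closed and contains $A_\infty$.

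\begin{prop}\label{prop:graph}
For each $\eps>0$ there is $K=K(\eps,N)$ with the following property. If $\sum_kq_k^2\ge K$, then with probability at least $1-\eps$ there is no $2$-Lipschitz $g:[0,1]\to\R$ with $g(0)\in[0,1]$ for which $E=\{x:(x,g(x))\in F\}$ has measure at least $0.99$.
\end{prop}

The proof needs some preparation.

\medskip\noindent{\bf Counting.} Since $\sum_{d\in\Z}2^{-|d|}=3$,
\begin{equation}\label{eq:count}
\#\Big\{d\in\Z^n:\sum|d_i|\le an\Big\}\le(3\cdot2^a)^n .
\end{equation}
Define $\pi_0$ by $50\,\pi_0^{1/200}=e^{-1}$. A union bound gives:
\begin{itemize}
\item[$(*)$] Take at most $25^n$ families, each of at most $n$ independent events of probability at most $\pi_0$. With probability at least $1-e^{-n}$, fewer than $n/200$ events occur in every family.
\end{itemize}
Fix $\tau=10^{-4}$, a number $\Lambda\ge24$ with $4e^{-\Lambda/4}\le\pi_0$, and $\Lambda'=192\Lambda/\pi_0$.

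\medskip\noindent{\bf Scales.} Let $q_*$ be a sufficiently small constant, and then let $k_*=k_*(\eps,N)$ be sufficiently large. In the obvious coupling, decreasing the $q_k$ enlarges $F$. Keep only finitely many nonzero $q_k$, with sum of squares at least $K$, and multiply them by $q_*$. Then replace $q_k$ by 0 if $k<k_*$ or $q_k<1/k$. The new sum of squares is at least $q_*^2K-k_*-2$. So we may assume that only finitely many levels are {\bf active} (have $q_k>0$), and that these satisfy $k\ge k_*$ and $1/k\le q_k\le q_*$.

For active $k$, define powers of two $\ell_k,H_k,R_k$ by
$$1\le\frac{\ell_k}{\Lambda N^{-k}/q_k}<2,\qquad
1\le\frac{H_k}{\Lambda'N^{-k}/W_k}<2,\qquad
\frac12<\frac{R_k}{N^{-k}q_k^{-4}}\le1 .$$
By (\ref{eq:W}),
\begin{equation}\label{eq:scales}
\ell_k\le H_k\le R_k\le\frac18,\qquad \frac{R_k}{H_k}\ge\frac1{4\Lambda'q_k^2},\qquad \frac1{H_k}\ge\frac{N^k}{2\Lambda'k^2}\,.
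\end{equation}

\noindent{\bf Modifying the graph.} Given $g$ as in the proposition, replace it on each component $(a,b)$ of $(0,1)\setminus E$ by the tent
$$\min\{g(a)+4(x-a),\;g(b)+4(b-x)\},$$
and extend it by constants outside $[0,1]$. Call any function $f$ obtained this way {\bf admissible}. It is 4-Lipschitz, and $|f'|\le2$ a.e.\ on $E$. Moreover,
\begin{equation}\label{eq:block}
f(I)\not\subset(y_1,y_2)\quad\mbox{whenever $I\times[y_1,y_2]$ is a hole or a double hole.}
\end{equation}
Otherwise the interior of $I$ would miss $E$. Then $f$ would be affine with slope $\pm4$ on half of $I$, and would oscillate by at least $2|I|\ge y_2-y_1$.

Let $\beta(I)=\inf_L\sup_{3I}|f-L|$, where $L$ ranges over affine functions and $3I$ is the concentric interval of triple length. We use the traveling salesman theorem of Jones (1990), in the special case of a Lipschitz graph (see also Dorronsoro 1985). It gives an absolute constant $C_J$ such that every 4-Lipschitz $f$ satisfies
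\begin{equation}\label{eq:jones}
\sum_{I\subset[0,1]\ {\rm dyadic}}\beta(I)^2/|I|\le C_J .
\end{equation}
(Jones's theory was applied to a random set earlier, by Bishop, Jones, Pemantle and Peres 1997.) Call an active level $k$ {\bf tame} for $f$ if
$$\sum_{|I|=\ell_k}\beta(I)^2\le\frac{(\tau N^{-k})^2}{100\,\ell_k}\,,$$
the sum being over dyadic $I\subset[0,1]$. If $k$ is active but not tame, then
$$q_k^2\le4\Lambda^2N^{-2k}\ell_k^{-2}\le400\Lambda^2\tau^{-2}\sum_{|I|=\ell_k}\beta(I)^2/|I| .$$
Among levels with the same value of $\ell_k$, the middle expression decreases geometrically. Hence (\ref{eq:jones}) gives
\begin{equation}\label{eq:wild}
\sum_{k\ {\rm not\ tame}}q_k^2\le800\Lambda^2\tau^{-2}C_J .
\end{equation}
It remains to bound the sum over tame levels. A {\bf loop} is an interval $[a,b]$ with $f(a)=f(b)$.

\begin{lem}\label{lem:loop}
Let $k$ be active. With probability at least $1-e^{-1/\ell_k}$, the following holds for every admissible $f$ for which $k$ is tame: at least three quarters of the dyadic intervals of length $\ell_k$ in $[0,1]$ contain a loop that covers their middle third.
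\end{lem}

\noindent{\sc Proof:}\, Write $u=N^{-k}$, $\ell=\ell_k$ and $n=1/\ell$. Let $L$ be an affine function on an interval $I$ of length $\ell$. We define when $L$ is {\em obstructed}, in two cases.

{\em Case 1: $|L-y|<u/4$ on $I$ for some $y\in u\Z$.} We require that each of the two rows of level-$k$ squares bordering the line at height $y$ contains a hole over the first third of $I$ and a hole over the last third. Each third contains at least $\ell/(4u)$ level-$k$ intervals, so this fails with probability at most $4e^{-\Lambda/4}\le\pi_0$.

{\em Case 2: there is no such $y$.} Say that $L$ enters a level-$k$ square over $I$ deeply if its graph has a point in the square at distance at least $u/40$ from the boundary. We require that $L$ enters some level-$k$ hole deeply. Consider the intervals of radius $u/40$ about the points of $u\Z$. If $L(I)$ meets exactly one of them, then $|L(I)|\ge9u/40$. If it meets $i\ge2$ of them, then $|L(I)|\ge19(i-1)u/20$. So $L$ takes values in these intervals on at most $2/9$ of $I$. The deep points therefore project onto a set of measure at least $(1-\frac29-\frac1{20})\ell-2u\ge\ell/2$. Thus $L$ enters at least $\ell/(2u)$ squares deeply, and the requirement fails with probability at most $e^{-\Lambda/2}\le\pi_0$.

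Now let $k$ be tame for $f$. Put $I_i=[(i-1)\ell,i\ell]$ and $z_i=\lfloor f(i\ell)/(\tau u)\rfloor$. Let $L_i$ be the affine function on $I_i$ with endpoint values $\tau uz_{i-1}$ and $\tau uz_i$. Then
$$|f-L_i|\le2\beta(I_i)+\tau u\ \mbox{ on }I_i,\qquad|z_{i+1}-2z_i+z_{i-1}|\le\frac{4\beta(I_i)}{\tau u}+2 .$$
Tameness and Cauchy--Schwarz give $\sum_i\beta(I_i)\le n\tau u/10$, so the second differences of $z$ have absolute sum at most $3n$. Also $|z_0|,|z_1|\le6/(\tau u)$. By (\ref{eq:count}) and (\ref{eq:scales}), at most $(13/\tau u)^224^n\le25^n$ integer sequences satisfy these bounds. For each of them, the events that $L_1,\dots,L_n$ are obstructed are independent. By $(*)$, with probability at least $1-e^{-n}$ every such sequence has fewer than $n/200$ unobstructed indices.

Assume this event. At most $n/100$ indices have $\beta(I_i)>\tau u$, and at most $n/10$ have $|E\cap I_i|<0.9\,\ell$. So more than $3n/4$ indices have none of the three defects; fix one. Then $|f-L_i|\le3\tau u$ on $I_i$. The function $f$ changes by at most $2.2\,\ell$ across $I_i$, so $|L_i'|\le3$. As the tents have slopes $\pm4$, every subinterval of $I_i$ missing $E$ has length at most $12\tau u$. Hence each point of the graph of $L_i$ is within $39\tau u<u/40$, in each coordinate, of a point of $F$. This rules out Case 2.

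In Case 1 we have $|f-y|<u$ on $I_i$. By (\ref{eq:block}), in each outer third $f$ takes a value $\le y$ and a value $\ge y$. So it takes the value $y$ in both outer thirds. \Cox

For a dyadic interval $J$ with $|J|\ge\ell_j$, let $\Osc_j(J)$ be the sum of $\max_If-\min_If$ over the dyadic $I\subset J$ of length $\ell_j$.

\begin{lem}\label{lem:osc}
Let $j$ be active. With probability at least $1-e^{-1/H_j}$, the following holds for every admissible $f$: the dyadic $J\subset[0,1]$ of length $R_j$ with $\Osc_j(J)<W_j|J|/(16\Lambda')$ have total length less than $1/100$.
\end{lem}

\noindent{\sc Proof:}\, Write $u=N^{-j}$. Take a level-$j$ line, at height $y$, and a dyadic interval $I$ of length $\ell_j$. Let $D$ be the event that both level-$j$ rows bordering the line contain a hole over the left half of $I$. For $k\ge j$, let $D_k$ be the event that the line carries a level-$k$ double hole over the right half of $I$. Put
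$$\xi(y,I)={\textstyle\frac12}\,{\bf1}_D\sum_{k\ge j}N^{-k}{\bf1}_{D_k}\ \le\ u .$$
Suppose that $|f-y|<u$ on $I$. By (\ref{eq:block}), the event $D$ forces $f=y$ somewhere in $I$, and $D_k$ forces $|f-y|\ge N^{-k}$ somewhere in $I$. So $f$ oscillates by at least $\xi(y,I)$ on $I$.

The event $D$ is independent of the $D_k$, and $\P[D]\ge1/2$. The right half of $I$ contains at least $\ell_jN^k/3$ level-$k$ intervals, so $\P[D_k]\ge\frac16\min\{1,q_k^2\ell_jN^k\}$. Therefore
$$\E\,\xi(y,I)\ge\frac1{24}\sum_{k\ge j}\min\{N^{-k},q_k^2\ell_j\}\ge\frac{\ell_jW_j}{48\Lambda}\,.$$
Call the dyadic intervals of length $H_j$ {\em windows}. A window is {\em clear} at height $y$ if the sum of $\xi(y,I)$ over its subintervals $I$ is less than $u/2$. The terms are independent, so this sum has mean $\mu\ge4u/\pi_0$ and variance at most $u\mu$. By Chebyshev's inequality, the window is clear with probability at most $4u/\mu\le\pi_0$.

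There are $n=1/H_j$ windows, and each dyadic $J$ of length $R_j$ contains $m=R_j/H_j$ of them. Given $f$, let $uz_i$ be a point of $u\Z$ nearest to the value of $f$ at the left end of the $i$th window. If $\Osc_j<u/2$ on that window, then $|f-uz_i|<u$ throughout it, and so it is clear at height $uz_i$.

Call $J$ {\em light} if $\Osc_j(J)<W_j|J|/(16\Lambda')$, which implies $\Osc_j(J)<mu/8$. In a light $J$, at least $3m/4$ windows are clear at their heights $uz_i$, and the increments of $z_i$ have absolute sum at most $2m$. Record which $J$ are light, the first $z_i$ in every $J$, and all the $z_i$ in the light ones. The first values in consecutive $J$ differ by at most $4q_j^{-4}+1$. By (\ref{eq:count}) and (\ref{eq:scales}), the number of possible records is at most
$$(N^j+1)\,(2q_j^{-5})^{n/m}\,12^n\le25^n .$$
For a fixed record, different windows are clear independently. If the light intervals have total length at least $1/100$, then at least $3n/400$ recorded windows are clear. The lemma follows from $(*)$. \Cox

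\noindent{\sc Proof of Proposition \ref{prop:graph}:}\, By (\ref{eq:scales}) and the choice of $k_*$, with probability at least $1-\eps$ the conclusions of both lemmas hold at all active levels. Assume this, and suppose that an admissible $f$ exists. Apply Lemma \ref{lem:select} to its set $T$ of tame levels, and list $T'$ as $j_1<\dots<j_r$. For $k<j$ in $T'$,
\begin{equation}\label{eq:sep}
\ell_j\le R_j\le q_jN^{-k}\le q_*\ell_k .
\end{equation}

For a finite set $P\subset[0,1]$ containing 0 and 1, let $v(P)$ be the sum of the absolute increments of $f$ between consecutive points of $P$. Always $v(P)\le4$. We claim that if $k<j$ are in $T'$ and $\#P\le1/(4\ell_k)$, then there is $P'\supset P$ with
\begin{equation}\label{eq:gain}
\#P'\le3/\ell_j,\qquad v(P')\ge v(P)+W_j/(128\Lambda') .
\end{equation}
By Lemma \ref{lem:loop}, at least half of the dyadic intervals of length $\ell_k$ contain a loop covering their middle third and have no point of $P$ in their interior. By (\ref{eq:sep}), the dyadic intervals $J$ of length $R_j$ inside these middle thirds have total length at least $0.15$. By Lemma \ref{lem:osc}, those that are not light have total length at least $1/8$.

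First add to $P$ the endpoints of these loops. This does not decrease $v$, and each loop now contributes zero to it. Then, in each dyadic interval of length $\ell_j$ within the $J$ just found, add a point where $f$ is largest and a point where it is smallest. This increases $v$ by at least $\sum_J\Osc_j(J)\ge W_j/(128\Lambda')$. The resulting set has at most $3/\ell_k+2/\ell_j\le3/\ell_j$ points, proving (\ref{eq:gain}).

By (\ref{eq:sep}), we can start from $P=\{0,1\}$ and apply (\ref{eq:gain}) successively to the pairs $(j_1,j_2),(j_3,j_4),\dots$. We can do the same with $(j_2,j_3),(j_4,j_5),\dots$. Hence $\sum_{j\in T'}W_j\le1+1024\Lambda'$. Together with Lemma \ref{lem:select} and (\ref{eq:wild}), this bounds $\sum_kq_k^2$ by an absolute constant, which is a contradiction for large $K$. \Cox

\noindent{\bf Proof of Theorem \ref{thm:main}(a) completed:}\, Up to a set of zero length, a rectifiable curve is covered by countably many $C^1$ arcs, hence by countably many 2-Lipschitz graphs over the two axes. Suppose that one such graph meets $F$ in positive length. By the Lebesgue density theorem, it lies in $F$ over $99\%$ of some level-$a$ interval. After scaling by $N^a$, the holes of levels $k>a$ form the same model with parameters $\{q_{a+k}\}$, whose squares have infinite sum. Apply Proposition \ref{prop:graph}, with $\eps$ arbitrary, to each of the countably many choices of axis, level and starting square. It follows that a.s.\ $F$ is purely unrectifiable.

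Now let $(\gamma_1,\gamma_2)$ be a nonconstant path in $A_\infty$ with $\Var(\gamma_1)<\infty$. As $A_\infty$ contains no segment, $\gamma_2$ is not constant. Take an interval of values $y$ of $\gamma_2$ on one side of $\gamma_2(0)$, and let $x(y)$ be the value of $\gamma_1$ when $\gamma_2$ first equals $y$. The function $x(\cdot)$ has bounded variation, so its graph lies on a rectifiable curve. But this graph lies in $A_\infty$ and has positive length, a contradiction. The other coordinate is symmetric. \Cox

\section{Proof of Theorem \ref{thm:main}(b)}
We use a familiar renormalization, in which a region is bad if it contains two separated bad subregions and a path is bent around isolated clusters. See Baldasso and Teixeira (2018) and Jiang and Xi (2026) for such constructions of directed paths. Here the regions are thin rectangles in all directions. Each detour is made perpendicular to the current curve, so that it changes the length only to second order.

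Only holes in $[0,1]^2$ are counted in this section. Let $M=N^m$ be a sufficiently large power of $N$. {\bf Stage} $j\ge0$ consists of the levels $k\ge1$ with $mj\le k<m(j+1)$. Let $Q_j$ be the sum of $q_k$ over stage $j$, and let $w_j=M^{-j}$.

\begin{prop}\label{prop:curve}
There is $\kappa=\kappa(M)>0$ with the following property. Suppose that $0<\eps_j\le10^{-4}$, $\;Q_j\le\kappa\eps_j$ and $\frac12\le\eps_{j+1}/\eps_j\le2$ for all $j$. Then with probability at least $1/2$ there are smooth curves $\Gamma_j:\R\to\R^2$, with $\Gamma_0(t)=(t,\frac12)$, such that $\Gamma_j$ stays at distance more than $w_j$ from the holes of stage $j$, and for $j\ge1$,
\begin{equation}\label{eq:steps}
|\Gamma_j-\Gamma_{j-1}|\le200w_j,\qquad
\frac{|\Gamma_j'-\Gamma_{j-1}'|}{|\Gamma_{j-1}'|}\le\eps_j,\qquad
\frac{|\Gamma_j'|^2}{|\Gamma_{j-1}'|^2}\le1+\eps_j^2 .
\end{equation}
\end{prop}

\noindent{\sc Proof:}\, In this proof $C$ denotes absolute constants. Put $\lambda_j=w_j/\eps_j$, so that $\frac1{2M}\le\lambda_{j+1}/\lambda_j\le\frac2M$. A {\em flag} $\phi=(z,e)$ is a point together with a unit vector. Define
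\begin{align*}
S_j(\phi,a)&=\{z+se+te^\perp:\ |s|\le a\lambda_j,\ |t|\le aw_j\},\\
U_j(\phi,a)&=\{(z',e'):\ z'\in S_j(\phi,a),\ |e'-e|\le a\eps_j\}.
\end{align*}
Let $\Phi_j$ consist of the flags with $e$ among $\lceil2\pi/\eps_j\rceil$ equally spaced directions and $z\in\lambda_j\Z e+w_j\Z e^\perp$. The sets $U_j(\phi,1)$ with $\phi\in\Phi_j$ cover all flags. The {\em children} of $\phi\in\Phi_j$ are the elements of $\Phi_{j+1}\cap U_j(\phi,5)$. For large $M$, each child $\psi$ satisfies $S_{j+1}(\psi,12)\subset S_j(\phi,10)$. The children have at most $C$ directions, so by comparing areas there are at most $CM^2$ of them.

Define the {\em bad} flags to be the smallest collection such that $\phi\in\Phi_j$ is bad whenever
\begin{itemize}
\item[(i)] a hole of stage $j$ meets $S_j(\phi,10)$, or
\item[(ii)] $\phi$ has bad children $\psi,\psi'$ with $S_{j+1}(\psi,12)\cap S_{j+1}(\psi',12)=\emptyset$.
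\end{itemize}
Whether $\phi$ is bad depends only on squares of stages $\ge j$ that meet $S_j(\phi,10)$, and these lie in $S_j(\phi,12)$. Hence two children with disjoint rectangles as in (ii) are bad independently. By comparing areas, (i) has probability at most $576M^2Q_j/\eps_j\le\delta$, where $\delta=576M^2\kappa$. Take $\kappa$ so small that $\delta+(CM^2)^2(2\delta)^2\le2\delta$. If all stages beyond $n$ are ignored, downward induction on $j$ gives $\P[\phi\mbox{ is bad}]\le2\delta$. Letting $n\to\infty$ gives this bound in general.

Call a smooth curve {\em $j$-safe} if its curvature is at most $\eps_j/(10\lambda_j)$ and none of its tangent flags lies in $U_j(\phi,1)$ for a bad $\phi\in\Phi_j$. By (i), such a curve keeps the required distance from the holes of stage $j$. Only $C$ flags $\phi\in\Phi_0$ have direction within $\eps_0$ of $(1,0)$ and have $S_0(\phi,10)$ meeting the unit square. So for small $\kappa$, the line $\Gamma_0$ is 0-safe with probability at least $1/2$. The rest is deterministic.

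Let $\Gamma_j$ be $j$-safe, and let $\gamma$ be its parametrization by arc length. Write $w,\lambda,\eps$ for $w_{j+1},\lambda_{j+1},\eps_{j+1}$. Say that a bad $\psi\in\Phi_{j+1}$ {\em threatens} the time $s$ if $U_{j+1}(\psi,1)$ contains a flag $(z,e)$ with $|z-\gamma(s)|\le200w$ and $|e-\gamma'(s)|\le\eps/10$. We claim that if $\psi$ threatens $s$, $\psi'$ threatens $t$, and $|s-t|\le\lambda_j$, then
\begin{equation}\label{eq:cluster}
S_{j+1}(\psi,12)\cap S_{j+1}(\psi',12)\ne\emptyset\qquad\mbox{and}\qquad|s-t|\le60\lambda .
\end{equation}
Choose $\phi\in\Phi_j$ with $(\gamma(s),\gamma'(s))\in U_j(\phi,1)$; it is not bad. By the curvature bound, between $s$ and $t$ the curve stays in $S_j(\phi,3)$, and its direction stays within $1.1\eps_j$ of that of $\phi$. So $\psi$ and $\psi'$ have directions within $3.3\eps_j$ of that of $\phi$, and for large $M$ their base points lie in $S_j(\phi,5)$. They are thus children of $\phi$, and the first assertion follows from (ii). It implies $|\gamma(s)-\gamma(t)|\le30\lambda$. Since $|\gamma(s)-\gamma(t)|\ge|s-t|/2$, the second follows.

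Choose a maximal set $\Sigma$ of threatened times at mutual distances greater than $\lambda_j$. By (\ref{eq:cluster}), every threatened time is within $60\lambda$ of $\Sigma$. For $s\in\Sigma$, choose a flag $\psi_s=(z_s,e_s)$ threatening $s$, and a unit vector $\nu_s\perp\gamma'(s)$ with $\langle\gamma(s)-z_s,\nu_s\rangle\ge0$. Fix a smooth $\chi:\R\to[0,1]$ that equals 1 on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$. Put
$$\tilde\gamma(t)=\gamma(t)+200w\sum_{s\in\Sigma}\chi\Big(\frac{t-s}{\sqrt M\,\lambda}\Big)\nu_s .$$
For large $M$ the summands have disjoint supports, and
$$|\tilde\gamma'-\gamma'|\le C\eps/\sqrt M,\qquad|\tilde\gamma''|\le C\eps/(M\lambda).$$
On the support of the summand indexed by $s$, the curvature bound gives $|\langle\gamma',\nu_s\rangle|\le C\eps/\sqrt M$. Hence $|\tilde\gamma'|^2\le1+C\eps^2/M$ everywhere. For large $M$, then, $\tilde\gamma$ has curvature at most $\eps/(10\lambda)$, and its unit tangent is within $\eps/10$ of $\gamma'$.

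Suppose that the tangent flag of $\tilde\gamma$ at $t$ lies in $U_{j+1}(\psi',1)$ with $\psi'$ bad. Then $\psi'$ threatens $t$, so $|t-s|\le60\lambda$ for some $s\in\Sigma$, and $\tilde\gamma(t)=\gamma(t)+200w\nu_s$. Between $s$ and $t$ the vector $\gamma'$ changes by at most $\eps/100$, so
$$\langle\tilde\gamma(t)-z_s,\nu_s\rangle\ge199w .$$
On the other hand, $\psi_s$ and $\psi'$ have directions within $2\eps$ of $\gamma'(s)$. So on each of $S_{j+1}(\psi_s,12)$ and $S_{j+1}(\psi',12)$, the function $\langle\,\cdot\,,\nu_s\rangle$ stays within $36w$ of its value at the center. These rectangles meet by (\ref{eq:cluster}), whence $\langle\tilde\gamma(t)-z_s,\nu_s\rangle\le108w$. This contradiction shows that $\tilde\gamma$ is $(j+1)$-safe. Composing $\tilde\gamma$ with the arc length function of $\Gamma_j$ gives $\Gamma_{j+1}$, and (\ref{eq:steps}) holds. \Cox

\noindent{\bf Proof of Theorem \ref{thm:main}(b) completed:}\, The curves of the proposition converge uniformly to a curve $\Gamma_\infty$. For $j\le J\le\infty$ we have $|\Gamma_J-\Gamma_j|\le400w_{j+1}\le w_j$. So $\Gamma_J$ misses all holes of stages up to $J$, and stays within $400/M$ of $\Gamma_0$. It therefore contains a crossing that misses these holes and has length at most
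\begin{equation}\label{eq:length}
(1+800/M)\exp\Big(\sum_{j\le J}\eps_j^2\Big).
\end{equation}
Take $\eps_j=\kappa^{-1}\sum_i2^{-|i-j|}Q_i$ (if all $Q_i$ vanish there is nothing to prove). Then $Q_j\le\kappa\eps_j$, and consecutive terms have ratio in $[\frac12,2]$. By Cauchy--Schwarz,
\begin{equation}\label{eq:eps}
\eps_j^2\le3m\kappa^{-2}\sum_i2^{-|i-j|}\sum_{k\ {\rm in\ stage}\ i}q_k^2\,,
\end{equation}
so $\sum_j\eps_j^2\le9m\kappa^{-2}\sum_kq_k^2$. For any $k_0$, with positive probability there are no holes of levels up to $k_0$, and conditioning on this sets those $q_k$ to zero. Choosing first $M$ and then $k_0$ large makes all $\eps_j\le10^{-4}$, and makes (\ref{eq:length}) less than $1+\eta$ for $J=\infty$. \Cox

\section{Proof of Theorem \ref{thm:rate}}
For the upper bound, fix $M$ and $\kappa$ as in the last section, and let $\bar q=10^{-4}\kappa/(3m)$. After conditioning as above we may assume that all $q_k\le\bar q$, so that all $\eps_j\le10^{-4}$. For $J=\lfloor n/m\rfloor$, inequality (\ref{eq:eps}) gives $\sum_{j\le J}\eps_j^2\le C(V_n+1)$. The bound on $L_n$ follows from (\ref{eq:length}).

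For the lower bound we gain a fixed factor in length from each of many blocks of levels, in the spirit of Chayes (1996) and Aizenman and Burchard (1999). Let $\eps$ be a small absolute constant, and take $K=K(\eps,N)$ from Proposition \ref{prop:graph}. Suppose that $\sum_{a<k\le b}q_k^2\ge K$, and put $\rho=N^{-a}$. Define $F_{a,b}\supset A_b$ like $F$, using only the levels $a<k\le b$.

Call a level-$a$ square {\em weak} if some 2-Lipschitz graph, over a level-$a$ interval of either axis, starts within $20\rho$ of the square and lies in $F_{a,b}$ over $99\%$ of that interval. By Proposition \ref{prop:graph} this has probability at most $C\eps$. Squares at mutual distances at least $50\rho$ are weak independently. Put $\alpha=10^{-8}$.

\begin{lem}\label{lem:piece}
Let $(\gamma_1,\gamma_2)$ be a path in $A_b$ that starts in a square which is not weak, and is stopped on first reaching distance $10\rho$ from its starting point. Then its length is at least $10(1+\alpha)\rho$, and $\Var(\gamma_1)\ge\rho/200$.
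\end{lem}

\noindent{\sc Proof:}\, Suppose that one of the conclusions fails. Then, possibly after interchanging the coordinates, $\gamma_1$ changes by at least $7\rho$ and $\Var(\gamma_2-s\gamma_1)\le\rho/200$ for some $|s|\le1$. Indeed, if the second conclusion fails, interchange the coordinates and take $s=0$. If the first fails, arrange that the chord has slope $s\in[-1,1]$. The component of the path normal to the chord has variation at most $10\rho\sqrt{2\alpha+\alpha^2}$, and $\gamma_2-s\gamma_1$ has at most $\sqrt2$ times that.

For $x$ in a level-$a$ interval traversed by $\gamma_1$, let $f(x)$ be the value of $\gamma_2$ when $\gamma_1$ first equals $x$. Then $f(x)-sx$ has variation at most $\rho/200$. By the one-dimensional covering lemma, the intervals across which this function changes by more than their length cover a set of measure at most $\rho/100$. Off that set $f$ is 2-Lipschitz. A 2-Lipschitz extension shows that the starting square is weak, a contradiction. \Cox

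Let $\Gamma$ be a crossing in $A_b$, and let $a\ge h$, where $h$ is a large constant. Put $z_0=\Gamma(0)$. As long as $|\Gamma(1)-z_i|>10\rho$, let $z_{i+1}$ be the last point of $\Gamma$ at distance $10\rho$ from $z_i$. This yields points $z_0,\dots,z_r$ at mutual distances at least $10\rho$, with $r\ge1/(20\rho)$.

The points $z_0,\dots,z_{r-1}$ lie in distinct level-$a$ squares, and there are at most $\rho^{-2}C^r$ possible sequences of such squares. Any $r/2$ of them include $r/C$ at mutual distances at least $50\rho$. For small $\eps$, the probability that some such sequence has at least half its squares weak is thus at most
\begin{equation}\label{eq:peierls}
\sum_{r\ge1/(20\rho)}\rho^{-2}(2C)^r(C\eps)^{r/C}\le2N^{2a}e^{-N^a/20}.
\end{equation}
Outside this event, Lemma \ref{lem:piece} shows that every crossing in $A_b$ satisfies
\begin{equation}\label{eq:long}
{\rm length}(\Gamma)\ge10\rho r(1+\alpha/2),\qquad\Var(\gamma_1)\ge\rho r/400 .
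\end{equation}

Now join $z_0,\dots,z_r,\Gamma(1)$ inside $A_{a-h}$. Consecutive points lie in retained squares of level $a-h$ that touch. If these squares coincide or share a side, use a segment. Otherwise go through their common corner, which is within $10\rho$ of both points. A given corner is within $10\rho$ of at most nine of the $z_i$, and uses of distinct corners are at least $N^h/10-2$ steps apart. So at most $C(1+rN^{-h})$ steps use a corner. Since $r\ge N^h/20$, we get $L_{a-h}\le10\rho r(1+\alpha/8)$ if $h$ is large. With (\ref{eq:long}), this gives
\begin{equation}\label{eq:iterate}
L_b\ge(1+\alpha/4)L_{a-h},\qquad1+2B_b\ge L_{a-h}/8000 .
\end{equation}

Let $b_0=0$ and $a_i=b_{i-1}+h$, and let $b_i$ be least with $\sum_{a_i<k\le b_i}q_k^2\ge K$. By (\ref{eq:peierls}) and Borel--Cantelli, a.s.\ (\ref{eq:iterate}) holds with $(a,b)=(a_i,b_i)$ for all large $i$. Hence $\liminf_i\,i^{-1}\log B_{b_i}\ge\log(1+\alpha/4)$. Since $V_{b_i}\le i(K+h+1)$ and $B_n$ is nondecreasing, the lower bound follows. \Cox

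\section{Proof of Theorem \ref{thm:twist}}
Part (a) uses the recursion of Chayes, Pemantle and Peres (1997, Proposition 2.1), applied after a shear. We also use their Lemma 1.2 in the following form: if $Y$ is exponential with parameter $\theta$ and $\mu\ge0$ is a constant, then
\begin{equation}\label{eq:expo}
\E\min\{\mu,Y\}\le2\mu/(2+\theta\mu).
\end{equation}

\noindent{\sc Proof of (a):}\, A given point lies in $A_\infty$ with probability at most $4\prod_kp_k=0$, so a.s.\ $A_\infty$ has no point with rational coordinates. Fix $L\in\Z$. We show that a.s., whenever $f$ is defined on an open interval $J$, has its graph in $A_\infty$, and has difference quotients at most $L$, its difference quotients are at most $L-1$. Iteration then rules out any upper bound, and reflection rules out any lower bound.

The function $h(x)=f(x)-Lx$ is nonincreasing. It suffices to treat its right-continuous version, for which the graph of $f$ still lies in the closed set $A_\infty$. For a level-$k$ interval $I$, call $x\in N^{-k}\Z$ {\em forbidden} for $I$ if $[x,x+N^{-k}]\times(I+Lx)$ is a hole. Distinct pairs $(x,I)$ give distinct squares, so these events are independent. If $x\in J$ is forbidden for $I$, then $h(x)\notin I$. Otherwise $(x,f(x))$ would lie on the left side of a hole, not at a corner, and by right-continuity the graph would enter the interior of the hole.

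Fix $r$ with $q_r>0$. For $k\le r$, a level-$k$ interval $I$ and $s\in\R$, define $T_k(I,s)$ recursively. Let $T_r(I,s)$ be the first $x\ge s$ forbidden for $I$. For $k<r$, list the level-$(k+1)$ subintervals of $I$ from the top down as $I_1,\dots,I_N$, and put $s_0=s$ and $s_i=T_{k+1}(I_i,s_{i-1})$. Let $T_k(I,s)$ be the smaller of $s_N$ and the first $x\ge s$ forbidden for $I$. By induction, if $s$ and $T_k(I,s)$ lie in $J$, then
\begin{equation}\label{eq:descend}
h(s)\le\max I\quad\mbox{implies}\quad h(T_k(I,s))<\min I .
\end{equation}

Let $\theta_k=\log(1/p_k)$, and define $\mu_k$ by $1/\mu_r=\theta_r$ and $1/\mu_k=1/\mu_{k+1}+\theta_k/2$. We claim that
\begin{equation}\label{eq:mean}
\E[T_k(I,s)-s]\le(1+\mu_k)N^{-k}.
\end{equation}
The distance from $s$ to the next point forbidden for $I$ is at most $(1+G)N^{-k}$, where $\P[G\ge i]=p_k^i$. The variable $G$ is dominated by an exponential with parameter $\theta_k$, which gives (\ref{eq:mean}) for $k=r$. For $k<r$, each $s_{i-1}$ is independent of $T_{k+1}(I_i,\cdot)$. So by induction $N^k(s_N-s)$ has mean at most $1+\mu_{k+1}$. It is also independent of $G$. By Jensen's inequality and (\ref{eq:expo}),
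$$N^k\E[T_k(I,s)-s]\le1+\E\min\{\mu_{k+1},G\}\le1+\mu_k ,$$
proving the claim.

Fix rationals $s$ and $\eta>0$, and $N$-adic rationals $v$ and $D>0$. Since $\sum q_k=\infty$, we can take $k$ arbitrarily large with $q_k\ge k^{-2}$, and then $r$ so large that $\mu_k\le\eta$. Starting from $s$, apply $T_k$ successively to the $DN^k$ level-$k$ intervals of $[v-D,v]$, from the top down. The increments have conditional means at most $(1+\eta)N^{-k}$, and conditional second moments at most $N^{-2k}\E(1+G)^2\le2k^4N^{-2k}$. By Chebyshev's inequality, their sum exceeds $(1+2\eta)D$ with probability at most $2k^4N^{-k}/(\eta^2D)$, which tends to zero.

By (\ref{eq:descend}) it follows that a.s., for all such $s,\eta,v,D$ and all $f$ as above,
$$h(s)\le v\quad\mbox{implies}\quad h(s+(1+2\eta)D)\le v-D,$$
provided both arguments lie in $J$. By approximation, $h(x')-h(x)\le-(x'-x)$ for all $x<x'$ in $J$, as required. \Cox

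\noindent{\sc Proof of (b):}\, Assume that (a) holds for $A_\infty$ and for its rotations by multiples of $\pi/2$. Let $\Gamma$ be a simple arc in $A_\infty$, and let $\Theta(s,t)$ be a continuous branch of $\arg(\Gamma(t)-\Gamma(s))$ on $\{s<t\}$. For $\theta\in\frac\pi2\Z$, let $x(t)$ and $y(t)$ be the components of $\Gamma(t)$ in the directions $\theta$ and $\theta+\frac\pi2$. Call $[a,b]$ a {\em $\theta$-passage} if $x(a)<x(t)<x(b)$ for $a<t<b$, and $|\Theta(a,b)-\theta|<\frac\pi2$. Here $\theta$ is a real number, not an angle modulo $2\pi$. Every time interval contains a passage for some $\theta$.

We claim that a $\theta$-passage $[a,b]$ contains a $(\theta+\frac\pi2)$-passage. Consider the value of $y$ at the first time in $[a,b]$ when $x$ reaches a given level. By (a), this is not a nonincreasing function of the level. So there are $s<t$ in $[a,b]$ with $y(s)<y(t)$ and with $x<x(t)$ on $[a,t)$. By continuity, $\Theta(a,\cdot)$ stays within $\frac\pi2$ of $\theta$ on $(a,b]$, and therefore so does $\Theta(\cdot,t)$ on $[a,t)$. Let $a'$ be the last time before $t$ at which $y=y(s)$, and let $b'$ be the first time after $a'$ at which $y=y(t)$. Then $\Theta(a',t)\in(\theta,\theta+\frac\pi2)$. Since $y>y(a')$ on $(a',t]$, continuity gives $\Theta(a',b')\in(\theta,\theta+\pi)$. Thus $[a',b']$ is the required passage.

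Symmetrically, $[a,b]$ contains a $(\theta-\frac\pi2)$-passage. Hence $\Theta$ is unbounded above and below on every subarc. For each $n$ and each sign, the open set $\{s:\pm\Theta(s,t)>n\mbox{ for some }t>s\}$ is therefore dense. Since $\Theta(s,\cdot)$ is continuous on $(s,1]$, the arc twists at every $s$ in the intersection of these sets. \Cox

\section{Proof of Lemma \ref{lem:select}}
Call two levels $k<j$ {\em close} if $j-k\le5\log_N(1/q_j)$. Choose $j\in T$ with $W_j$ largest and put it in $T'$. Delete it from $T$, together with all levels close to it, and repeat until nothing is left. No two levels of $T'$ are close, which is the required separation. It suffices to show that the levels deleted together with $j$ satisfy $\sum q_k^2\le CW$, where $W=W_j\le\frac12$.

Each of these levels has $q_k^2\le W_k\le W$. Put $t=\log_N(1/W)$. Since $q_j\ge W/2\ge W^2$, we have $5\log_N(1/q_j)\le10t$. So a deleted level with $|k-j|>10t$ has $k>j$ and $q_k\le N^{-(k-j)/5}$. Such levels contribute at most $CW^4$. The levels with $|k-j|\le10t$ and $q_k\le W^{2/3}$ contribute at most $(20t+1)W^{4/3}\le CW$.

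For the rest, divide $[j-10t,j+10t]$ into 60 intervals of length $t/3$. In any one of them, let $i$ be the first of the deleted levels with $q_i>W^{2/3}$, if there is one. Every deleted $k\ge i$ in that interval satisfies
$$q_iN^{i-k}\ge W^{2/3}W^{1/3}\ge q_k^2 .$$
By (\ref{eq:W}), these levels contribute at most $W_i\le W$. The 60 intervals thus contribute at most $60W$. \Cox

\section{Concluding remarks}
\begin{enumerate}
\item The hypothesis of Theorem \ref{thm:twist} cannot be weakened. If $\sum q_k<\infty$, the conditioning in Section 3 makes $\sum\eps_j$ as small as we wish. By (\ref{eq:steps}), the derivatives $\Gamma_j'$ then converge uniformly and stay near $(1,0)$, so $\Gamma_\infty$ is a $C^1$ graph.

\item For $p_k=k/(k+1)$, the set $A_\infty$ is intersection-equivalent to the planar Brownian path (Peres 1996). Here $\sum q_k=\infty$ and $\sum q_k^2<\infty$. So this set has rectifiable crossings with positive probability, although all its arcs twist. Our results do not decide whether the Brownian path itself contains a rectifiable arc.

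\item We do not know whether $(\log L_n)/V_n$ converges, on the event that crossings exist, for regular sequences such as $q_k=(k+1)^{-a}$ with $0<a\le1/2$.

\item The proof of Theorem \ref{thm:main}(a) uses the fact that two holes suffice to block a grid line. In higher dimensions more are needed, and we do not know the corresponding criterion for arbitrary $\{p_k\}$.
\end{enumerate}

\end{document}
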